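# Ricci curvature of minimal hypersurfaces in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Summary.** A complete minimal hypersurface of odd dimension $n\ge3$ in the unit sphere is shown to satisfy $\sup\mathrm{Ric}\ge n(n-1)/(n+1)$. Equality holds only for the Clifford hypersurface whose two factors have consecutive dimensions. This settles the odd dimensional case of a problem that Hasanis and Vlachos solved in even dimensions. The main step does not involve minimality: a closed hypersurface with at least two principal curvatures of each sign, none of them much smaller than $1$ in modulus, is transversal to a linear vector field.

## 1. Introduction

Efimov's theorem [3] states that the curvature of a complete surface in Euclidean 3-space cannot stay below a negative constant. Smyth and Xavier [13] obtained versions of it for the Ricci curvature of hypersurfaces, by turning a hypersurface with a gap in its principal curvatures into a convex parallel hypersurface. Smyth [12] studied the corresponding inequalities in spheres.

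For minimal hypersurfaces of the unit sphere $S^{n+1}$, $n\ge 3$, Hasanis and Vlachos [6] proved that completeness implies $\sup\mathrm{Ric}\ge n-2$. If $n$ is even, they showed that equality characterizes the Clifford hypersurface with two equal factors. If $n$ is odd, no Clifford hypersurface attains $n-2$. The smallest value among them is
$$\frac{n(n-1)}{n+1}=n-2+\frac2{n+1},$$
and whether this is the optimal bound was left open. Other consequences of upper Ricci bounds were found by Perdomo [9].

The obstacle is the following. An upper Ricci bound excludes the principal curvatures from an interval $(-c,c)$, and the known method produces a convex parallel hypersurface when $c\ge1$. The related results of Zühlke [14] and Gromov [5] have the same threshold. In odd dimensions, however, the critical value is $c^2=(n-1)/(n+1)<1$.

The purpose of this paper is to pass that threshold and to prove the optimal bound, with its equality case, for all odd $n$. No compactness, embeddedness or further curvature bound is assumed. For $n=3$ the inequality is within reach of the convexity method of [6], and we claim no novelty for it there.

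First, we study height functions on the parallel hypersurfaces of a closed hypersurface. The components of their superlevel sets cannot merge, an idea modelled on Gromov's filling of $k$-convex hypersurfaces [4]. It follows that the parallel hypersurfaces sweep out an embedded band, whose complement consists of two almost orthogonal and almost centrally symmetric "cores". A second moment estimate then produces a transversal linear field.

In the minimal case, we insert this field into a standard integral identity (cf. [8]), which forces the scalar curvature to be that of a Clifford hypersurface. In the last part, the complete case is reduced to the closed one.

## 2. Parallel hypersurfaces and height functions

Let $x:M^n\to S^{n+1}\subset\mathbb R^{n+2}$ be a smooth immersion of a connected manifold, with unit normal $\nu$ and shape operator $A$. Thus $d\nu=-dx\circ A$. We identify tangent vectors with their images under $dx$, and write $S=\operatorname{tr}A^2$. If $A$ has $p$ positive and $q$ negative eigenvalues everywhere, with $p+q=n$, we say that $x$ has *signature* $(p,q)$.

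The parallel maps and their differentials are
$$x_t=\cos t\;x+\sin t\;\nu,\qquad dx_t=\cos t-\sin t\,A. \tag{1}$$
For fixed $y\in M$, the curve $t\mapsto x_t(y)$ is a unit speed great circle. It is orthogonal to the image of every $dx_s$ at $y$.

In this section and the next, $M$ is closed and $x$ has signature $(p,q)$ with $p,q\ge2$. Minimality is not assumed.

**Definition (admissible angle).** *An angle $\alpha\in(\pi/4,\pi/3)$ is admissible if all principal curvatures satisfy $|\lambda|>\cot\alpha$ on $M$.*

This is an open condition on $\alpha$. We fix an admissible angle and put
$$x_+=x_\alpha,\qquad x_-=x_{\pi-\alpha},\qquad \ell=\pi-2\alpha,\qquad \varepsilon=\cos\ell .$$
Then $x_\pm=\pm\cos\alpha\;x+\sin\alpha\;\nu$ and $0<\varepsilon<\frac12$. The maps $x_t$ with $\alpha\le t\le\pi-\alpha$ are immersions.

Since $\ell/2<\alpha<\ell<\pi/2$, we may choose a radius $\rho\in(\alpha,\ell)$. Let $\eta=\cos\rho$. For $a\in S^{n+1}$, consider the height functions
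$$u_a=\langle x_+,a\rangle,\qquad w_a=\langle x_-,a\rangle .$$
Let $a^T$ be the tangential part of $a$, and put $Z_a=-A^{-1}a^T$. By (1),
$$\begin{aligned}du_a(Z_a)&=\sin\alpha\,\langle(1-\cot\alpha\,A^{-1})a^T,a^T\rangle,\\ dw_a(Z_a)&=\sin\alpha\,\langle(1+\cot\alpha\,A^{-1})a^T,a^T\rangle.\end{aligned} \tag{2}$$
Both expressions are positive where $a^T\ne0$. Hence the two functions have the same critical points, namely those $y$ for which $a=x_t(y)$ for some $t$. At such a point,
$$u_a=\cos(t-\alpha),\qquad \operatorname{Hess}u_a=-(\cos\alpha-\sin\alpha\,A)(\cos t-\sin t\,A). \tag{3}$$

There are two kinds of critical points on the level $u_a=\eta$.

- If $t=\alpha+\rho$, then $\alpha<t<\pi-\alpha$. Both factors in (3) have the sign of $-A$, so $y$ is a nondegenerate local maximum. We call such a point *exceptional*. For given $a$ there are only finitely many.
- If $t=\alpha-\rho$, then $-\pi/2<t<0$. The Hessian is positive on the positive eigenspaces of $A$, whose sum has dimension $p\ge2$.

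Replacing $x$ by $-x$ exchanges $u_a$ with $w_a$ and $p$ with $q$. So the corresponding statements hold for $w_a$.

Now let $h_a$ denote either of the functions
$$u_a-\eta\qquad\text{or}\qquad\max\{u_a,w_a\}-\eta .$$
Only in the first case do we speak of exceptional points.

**Lemma (local connectedness).** *Suppose $h_a(y)\ge0$ and $y$ is not exceptional. Then there are a neighbourhood $U$ of $y$ and a nonempty compact connected set $B\subset\{h_a>0\}$ with the following property. For all $a'$ near $a$, every point of $U\cap\{h_{a'}\ge0\}$ is joined to $B$ by a path on which $h_{a'}>0$, except possibly at its initial point.*

If $h_a(y)>0$, a small closed ball serves as $B$.

If $h_a(y)=0$ and $a^T\neq0$ at $y$, move a small closed ball about $y$ for a short time along the flow of $Z_a$. Let $B$ be its final position. By (2), both $u_{a'}$ and $w_{a'}$ increase strictly along these flow lines for $a'$ near $a$. This gives the required paths.

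Finally, suppose $h_a(y)=0$ and $a=x_t(y)$. Consider first the case of the maximum. Equality $u_a(y)=w_a(y)$ would give $a=\pm\nu(y)$, and the common value would be $\pm\cos(\ell/2)\ne\eta$. So near $(y,a)$ the maximum is given by one of the two functions, say $u$. Moreover, $t=\alpha+\rho$ is impossible, because it gives $w_a(y)=\cos(\ell-\rho)>\eta$.

Thus, for either choice of $h_a$, the point $y$ is critical and the Hessian is positive on a 2-plane. Choose coordinates $(\xi,\zeta)\in\mathbb R^2\times\mathbb R^{n-2}$ centred at $y$, with the $\xi$-plane tangent to this 2-plane. On a suitable box $|\xi|\le r$, $|\zeta|\le r'$, the functions $h_{a'}$ are strictly convex in $\xi$ and positive on the connected set
$$B=\{|\xi|=r,\ |\zeta|\le r'\}.$$
From any point of the box, follow a ray in the $\xi$-plane along which the initial derivative of $h_{a'}$ is nonnegative. The function increases strictly until the ray reaches $B$. This proves the lemma.

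As a consequence, $\{h_a>0\}$ has finitely many components, and their closures are pairwise disjoint. The compact set $\{h_a\ge0\}$ is the disjoint union of these closures and the exceptional points. Choose disjoint open neighbourhoods of these finitely many pieces. For $a'$ near $a$, their union contains $\{h_{a'}\geq0\}$.

Therefore two points in different components of $\{h_a>0\}$ lie in different components of $\{h_{a'}>0\}$. Two points in the same component stay in the same component, since a connecting path persists.

For $h_a=\max\{u_a,w_a\}-\eta$ we can say more. Cover $\{h_a\ge0\}$ by finitely many of the neighbourhoods $U$. For $a'$ near $a$, every component of $\{h_{a'}>0\}$ then contains one of the corresponding sets $B$. So components are neither created nor destroyed, and the pairs
$$(a,\ \text{component of }\{h_a>0\})$$
form a covering space of $S^{n+1}$.

This covering space is a continuous image of the set $\{(y,a):h_a(y)>0\}$. That set is connected: its fibre over $y$ is a union of two balls of radius $\rho$, both containing $\nu(y)$. Since $S^{n+1}$ is simply connected, the covering has one sheet. We have obtained the following

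**Lemma (components).** *Suppose two points of $M$ lie in $\{u_a>\eta\}$ for all $a$ on a path in $S^{n+1}$. Then they lie in the same component of this set either for all these $a$ or for none of them. Furthermore, $\{u_a>\eta\}\cup\{w_a>\eta\}$ is connected for every $a$.*

## 3. Bands and cores

The points $x_+(y)$ and $x_-(y)$ have spherical distance $\ell$. The previous lemma shows that the two hypersurfaces never come closer than that.

**Lemma (width).** *For all $y,z\in M$, we have $\operatorname{dist}(x_+(y),x_-(z))\ge\ell$.*

Put $a=x_+(y)$, and let $C$ be the component of $\{u_a>\eta\}$ containing $y$. We claim that $C$ does not meet $\{w_a>\eta\}$.

Suppose that $z_0$ belongs to both sets. Maximize $u_a+w_a$ on the compact set
$$\{z\in C:\ u_a(z)\ge u_a(z_0),\ w_a(z)\ge w_a(z_0)\}.$$
By (2), the maximum is attained at a critical point $y'$. So $a=x_t(y')$ for some $t$. Both heights exceed $\eta$ at $y'$, hence we may take
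$$\alpha<\pi-\alpha-\rho<t<\alpha+\rho .$$

Move $a$ along the arc $a_s=x_s(y')$, $t\le s\le\alpha+\rho$. This arc is shorter than $\rho$, so $u_{a_s}(y)>\eta$ throughout, including at its endpoint. Also $u_{a_s}(y')>\eta$ for $s<\alpha+\rho$. By the lemma on components, $y$ and $y'$ lie in the same component of $\{u_{a_s}>\eta\}$ for all $s<\alpha+\rho$.

At $s=\alpha+\rho$, however, $y'$ is exceptional. In particular $y'\ne y$, and a small coordinate sphere about $y'$ separates the two points and lies in $\{u_{a_s}<\eta\}$. This remains true for slightly smaller $s$, a contradiction. The claim follows.

Thus $C$ is open and closed in the connected set $\{u_a>\eta\}\cup\{w_a>\eta\}$. So $\{w_a>\eta\}$ is empty, which means that $x_-(M)$ has distance at least $\rho$ from $x_+(y)$. Letting $\rho\to\ell$ proves the lemma.

We apply the lemma with a slightly smaller admissible angle $\alpha'$. Suppose $x_t(y)=x_{t'}(z)$, where $\alpha'<t\le t'<\pi-\alpha'$. The triangle inequality gives
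$$\pi-2\alpha'\le(t-\alpha')+(\pi-\alpha'-t'),$$
hence $t=t'$. Consequently, $t$ defines a function $\tau$ on the image of the local diffeomorphism
$$M\times(\alpha',\pi-\alpha')\to S^{n+1},\qquad(y,t)\mapsto x_t(y).$$
This function is smooth, and its gradient is the unit vector $\partial_tx_t$. Its level sets $x_t(M)$ are therefore closed connected embedded hypersurfaces, and each of them separates the sphere.

Let $K_+$ be the closed side of $x_+(M)$ that does not contain $\{\tau>\alpha\}$. Let $K_-$ be the closed side of $x_-(M)$ that does not contain $\{\tau<\pi-\alpha\}$. These two domains are disjoint. Their union with $\{\alpha<\tau<\pi-\alpha\}$ is open and closed, so it is the whole sphere. Any path from one domain to the other crosses both boundaries. Thus,

**Corollary and Definition.** *The sphere is the disjoint union of the band $\Omega=\{\alpha<\tau<\pi-\alpha\}$ and two compact domains $K_\pm$ with boundaries $x_\pm(M)$, called the cores. They have distance $\ell$, so that*
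$$\langle a,b\rangle\le\varepsilon\qquad\text{for all }a\in K_+,\ b\in K_-. \tag{4}$$

We also need a bound for these scalar products from below. It comes from comparing the cores with their antipodal images.

**Lemma (antipodes).** *The cores satisfy $\operatorname{dist}(K_+,-K_-)\ge3\ell-\pi$. Moreover, every $b\in K_-$ admits a representation*
$$-b=\sigma a'+\sigma'b',\qquad a'\in K_+,\quad b'\in K_-,\quad 0\le\sigma\le2\varepsilon,\quad0\le\sigma'\le1, \tag{5}$$
*and the same holds with the two cores exchanged.*

First, $K_+$ and $-K_-$ are disjoint. Indeed, if $a\in K_+$ and $-a\in K_-$, then (4) gives $\langle a,x_-\rangle\le\varepsilon$ and $\langle-a,x_+\rangle\le\varepsilon$. Together these say
$$-\cos\alpha\,\langle a,x\rangle+\sin\alpha\,|\langle a,\nu\rangle|\le\varepsilon\quad\text{on }M.$$
At a minimum point of $\langle a,x\rangle$ we have $a=x_t$ for some $t$, and the Hessian $\sin t\,A-\cos t$ is nonnegative. As $A$ has eigenvalues of both signs, $\cos t\le0$. Then
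$$\varepsilon\ \ge\ \cos\alpha\,|\cos t|+\sin\alpha\,|\sin t|\ \ge\ \cos\alpha\ >\ \tfrac12,$$
which is false.

So a shortest segment from $K_+$ to $-K_-$ has positive length $d$. It joins boundary points $x_+(y)$ and $-x_-(z)$, and at each end it points along the outer normal of the respective domain. It therefore lies on the great circle $\gamma(s)=x_{\alpha+s}(y)$, and
$$-x_{\pi-\alpha-s}(z)=\gamma(d-s)\quad\text{for all }s .$$
In particular, $x_+(z)=\gamma(d-\ell+\pi)$, whereas $x_-(y)=\gamma(\ell)$. The width lemma gives $d+\pi-2\ell\ge\ell$. This is the first assertion.

Now let $b\in K_-$, so that $-b\notin K_+$. If $-b\in K_-$, then (5) holds with $\sigma=0$. Otherwise $-b=x_{\alpha+s}(y)$ for some $y\in M$ and $3\ell-\pi\le s<\ell$. Then
$$-b=\frac{\sin(\ell-s)}{\sin\ell}\,x_+(y)+\frac{\sin s}{\sin\ell}\,x_-(y).$$
Since $0<\ell-s\le\pi-2\ell<\pi/2$, the first coefficient is at most $\sin2\ell/\sin\ell=2\varepsilon$. The second is at most $1$. The argument for $K_+$ is symmetric.

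## 4. Transversal linear fields

A symmetric endomorphism $Q$ of $\mathbb R^{n+2}$ defines a vector field on the sphere, the tangential part of $a\mapsto Qa$. Its normal component along a hypersurface is $\langle Qx,\nu\rangle$.

**Theorem (transversality).** *Let $x:M^n\to S^{n+1}$ be a closed connected immersed hypersurface of signature $(p,q)$ with $p,q\ge2$. Suppose that all principal curvatures satisfy*
$$\lambda^2>\frac{1+\sqrt{n+2}}{3+\sqrt{n+2}}. \tag{6}$$
*Then there is a symmetric endomorphism $Q$ with $\langle Qx,\nu\rangle>0$ on all of $M$.*

Choose $\alpha\in(\pi/4,\pi/2)$ such that $\cot^2\alpha$ exceeds the right hand side of (6), but is less than every $\lambda^2$. Then
$$\varepsilon=\frac{1-\cot^2\alpha}{1+\cot^2\alpha}<\frac1{2+\sqrt{n+2}}. \tag{7}$$
In particular $\varepsilon<\frac12$, so $\alpha<\pi/3$ and $\alpha$ is admissible.

Suppose that no such $Q$ exists. By the separation theorem, $0$ lies in the convex hull of the compact set of symmetric tensors
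$$x_+\otimes x_+-x_-\otimes x_-=\sin2\alpha\,(x\otimes\nu+\nu\otimes x).$$
Hence there are finitely many points $y_k\in M$ and weights $m_k>0$, with sum $1$, such that
$$P:=\sum_km_k\,x_+(y_k)\otimes x_+(y_k)=\sum_km_k\,x_-(y_k)\otimes x_-(y_k). \tag{8}$$
This is a positive semidefinite matrix of trace $1$. Consider the seminorm $\|v\|=\langle Pv,v\rangle^{1/2}$, and let $m$ be its maximum on $K_+\cup K_-$.

Let $b\in K_-$, and represent $-b$ as in (5). We use (4) for $b$ to bound $\langle x_+,b\rangle$ from above, and (4) for $b'$ to bound it from below. This gives
$$|\langle x_+,b\rangle|\le\varepsilon+2\varepsilon\,|\langle x_+,a'\rangle|\quad\text{on }M.$$
The first expression for $P$ in (8) and Minkowski's inequality yield
$$\|b\|\le\varepsilon+2\varepsilon\|a'\|\le\varepsilon+2\varepsilon m .$$
The second expression for $P$ gives the same bound on $K_+$. Thus $m\le\varepsilon/(1-2\varepsilon)$, and (7) implies $m<1/\sqrt{n+2}$.

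On the other hand,
$$\frac1{n+2}=\frac{(\operatorname{tr}P)^2}{n+2}\le\operatorname{tr}P^2=\sum_km_k\,\|x_+(y_k)\|^2\le m^2 .$$
This contradiction proves the theorem.

We now turn to minimal hypersurfaces. In a principal direction with curvature $\lambda$, the Gauss equation reads
$$\mathrm{Ric}=n-1-\lambda^2. \tag{9}$$
The *Clifford hypersurfaces* are the products
$$C_{p,q}=S^p\big(\sqrt{p/n}\big)\times S^q\big(\sqrt{q/n}\big),\qquad p+q=n,\quad p\ge q\ge1 .$$
Their principal curvatures are $\sqrt{q/p}$ and $-\sqrt{p/q}$, with multiplicities $p$ and $q$. So they have $S=n$ and $\max\mathrm{Ric}=n-1-q/p$.

Conversely, a connected minimal hypersurface with $S\equiv n$ is an immersion into a Clifford hypersurface, up to congruence. This is the local rigidity theorem of Chern, do Carmo and Kobayashi [2] and Lawson [7]. If the hypersurface is complete, the immersion is a covering.

Minimality and the Codazzi equation give $\Delta x=-nx$ and $\Delta\nu=-S\nu$ (cf. [11], [8]). On a closed hypersurface, the symmetry of the Laplacian therefore implies
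$$\int_M(S-n)\,\langle Qx,\nu\rangle=0\qquad\text{for every }Q .$$
Taking $Q$ from the theorem, and rewriting (6) by means of (9), we arrive at the

**Corollary.** *Let a closed connected minimal hypersurface of $S^{n+1}$ have signature $(p,q)$ with $p,q\ge2$, and suppose that*
$$\mathrm{Ric}<n-2+\frac2{3+\sqrt{n+2}} .$$
*Then either it is a Clifford hypersurface, or $S-n$ takes both signs.*

## 5. Complete minimal hypersurfaces

Throughout this section, $n\ge3$ is odd and $x:M^n\to S^{n+1}$ is a complete connected minimal hypersurface with $\mathrm{Ric}\le n(n-1)/(n+1)$. By (9), this means that all principal curvatures satisfy
$$|\lambda|\ge c,\qquad c^2=\frac{n-1}{n+1}. \tag{10}$$
Since $n$ is odd, we can choose the normal at each point so that the majority of the principal curvatures is positive. This defines $\nu$ globally, and $x$ has a signature $(p,q)$ with $p>q\ge1$.

Denote the principal curvatures by $\lambda_1,\dots,\lambda_p$ and $-\mu_1,\dots,-\mu_q$, and put $T=\sum\lambda_i=\sum\mu_j$. We have $T\ge pc$ and $p/q\ge1/c^2$. Therefore
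$$\max_j\mu_j\ge\frac{pc}q\ge\frac1c,\qquad S\ge\frac{T^2}p+\frac{T^2}q\ge\frac{npc^2}q\ge n. \tag{11}$$

**Lemma (compactness).** *If $q\ge2$, then $M$ is compact.*

We exhibit a complete parallel hypersurface with uniformly positive Ricci curvature. Put $\delta=1-c^2=2/(n+1)$, so that $2c^2=(n-1)\delta$. Choose $\kappa$ and $k$ with
$$\frac{q-1}{p-1}<\kappa<1,\qquad k=c-\frac{\kappa\delta}c .$$
Then $0<k<c$. Let $t\in(0,\pi)$ satisfy $\cot t=-k$. By (1), the metric of $x_t$ dominates a positive multiple of the metric of $x$, so it is complete.

Principal directions of $x$ remain principal for $x_t$. The plane spanned by two of them, with original curvatures $\lambda$ and $\lambda'$, has sectional curvature
$$\frac{(1+k^2)(1+\lambda\lambda')}{(\lambda+k)(\lambda'+k)} .$$
Up to the factor $1+k^2$, the Ricci eigenvalues of $x_t$ are thus
$$\frac{F_i(\lambda_i)}{\lambda_i+k}\qquad\text{and}\qquad\frac{G_j(\mu_j)}{\mu_j-k},$$
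where
$$F_i(s)=\sum_{l\ne i}\frac{1+s\lambda_l}{\lambda_l+k}+\sum_j\frac{s\mu_j-1}{\mu_j-k},\qquad
G_j(s)=\sum_i\frac{s\lambda_i-1}{\lambda_i+k}+\sum_{l\ne j}\frac{1+s\mu_l}{\mu_l-k}.$$
These functions are affine in $s$, with slope at least $1$. It suffices to bound their values at $s=c$ below by positive constants.

Since $ck<1$, every $s\ge c$ satisfies
$$\frac{1+cs}{s\pm k}\ge c,\qquad\frac{cs-1}{s\pm k}\ge-\frac\delta{c\pm k}.$$
Furthermore, the term of $F_i(c)$ belonging to the largest $\mu_j$ is nonnegative, by (11). Hence
$$F_i(c)\ge(p-1)c-\frac{(q-1)c}\kappa>0,\qquad G_j(c)\ge(q-1)c-\frac{p\delta}{c+k}>0 .$$
The last inequality holds because $q\ge2$ and
$$c(c+k)=(n-1-\kappa)\delta>(n-2)\delta\ge p\delta .$$
The Bonnet–Myers theorem now proves the lemma.

If $q=1$, then (11) shows that the only negative principal curvature is at most $-1/c$. This gap is wide enough for the convexity method of [13] and [6]. To include the borderline case, we combine that method with a tilting of hemispheres as in do Carmo and Warner [1]. We use the following result from [10].

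**Theorem (Sacksteder).** *A complete connected smooth immersed hypersurface of $\mathbb R^{n+1}$, $n\ge2$, whose second fundamental form is semidefinite everywhere and has rank at least two somewhere, is embedded as the boundary of a convex body.*

**Lemma (one negative curvature).** *If $q=1$, then $n=3$ and $S\equiv3$.*

If $\mu_1\equiv1/c$, then $1/c=T\ge(n-1)c$. This forces $n=3$ and $\lambda_1=\lambda_2=c$, as asserted. We therefore assume that $\mu_1>1/c$ at some point $y_0$, and derive a contradiction.

Let $\beta\in(0,\pi/2)$ satisfy $\cot\beta=c$, and put $X=x_\beta$, $Y=x_{\beta+\pi/2}$. These are orthonormal vectors, with
$$x=\cos\beta\,X-\sin\beta\,Y,\qquad\langle dX,dY\rangle=\sin\beta\cos\beta\,(A-c)(A+1/c)\ge0. \tag{12}$$
At $y_0$, the differential $dY$ is injective and the form $\langle dX,dY\rangle$ is nonzero.

Let $a$ be a unit vector with $\langle X(y_0),a\rangle>0$, and let $V$ be the component of $\{\langle X,a\rangle>0\}$ containing $y_0$. We first show that
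$$\langle X(y),Y(z)\rangle\le0\qquad\text{for all }y,z\in V. \tag{13}$$
On $V$, define
$$\varphi=\frac X{\langle X,a\rangle},\qquad N=\frac{Y-\langle Y,a\rangle a}{\sqrt{1-\langle Y,a\rangle^2}},\qquad\psi_r=\varphi+rN\quad(r>0).$$
The map $\psi_r$ takes values in the Euclidean hyperplane $\langle\,\cdot\,,a\rangle=1$. We have $\langle d\varphi,N\rangle=0$, and $\langle d\varphi,dN\rangle$ is a positive multiple of $\langle dX,dY\rangle$. Consequently,
$$|d\psi_r|^2\ge|d\varphi|^2+r^2|dN|^2,\qquad\langle d\psi_r,dN\rangle\ge r|dN|^2 .$$

The vectors $X$ and $Y$ are the normalizations of $\varphi$ and of $N-\langle N,\varphi\rangle a$. So $x$ is a smooth function of $(\varphi,N)$, and $\psi_r$ is an immersion with unit normal $N$. The same formula shows that $\ker dN\subset\ker dY$. Hence the second fundamental form of $\psi_r$ is semidefinite everywhere and definite at $y_0$.

The immersion $\psi_r$ is also complete. Along a curve of finite $\psi_r$-length, $\varphi$ stays bounded and $x$ has finite length. The curve therefore converges in $M$. Its limit lies in $V$, because $\langle X,a\rangle=1/|\varphi|$.

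By Sacksteder's theorem, $\psi_r$ bounds a convex body with outer normal $N$. Thus
$$\langle\psi_r(y)-\psi_r(z),N(z)\rangle\le0 .$$
Let $r\to0$. Since $\varphi(y)-\varphi(z)\perp a$ and $\varphi(z)\perp Y(z)$, we obtain (13).

Next, write $X_0=X(y_0)$ and $Y_0=Y(y_0)$. We apply the preceding construction to
$$a_\theta=\cos\theta\,X_0-\sin\theta\,Y_0,\qquad0\le\theta<\pi/2,$$
obtaining components $V_\theta$. Since $\langle X,Y_0\rangle\le0$ on each of them, they increase with $\theta$. So (13) holds on their union $W$.

Let $b$ lie in the closure of $X(W)$. Then $\langle b,Y\rangle\le0$ on $W$. If $\langle b,Y_0\rangle=0$, this function has a maximum at $y_0$. The injectivity of $dY$ at $y_0$ then gives $b=\pm X_0$.

The sign $-$ is impossible. Together with (13), it would make $\langle X_0,Y\rangle$ vanish identically on $W$, although the Hessian of this function at $y_0$ is $-\langle dX,dY\rangle\ne0$. Thus either $\langle b,Y_0\rangle<0$ or $b=X_0$.

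In both cases, $\langle b,a_\theta\rangle>0$ for $\theta$ near $\pi/2$, and this positivity persists as $\theta$ increases. By compactness, a single $\theta$ works for all $b$ in the closure of $X(W)$. For this $\theta$, the function $\langle X,a_\theta\rangle$ has a positive lower bound on $W$. Hence $W=V_\theta$ is open and closed, so it equals $M$. The corresponding $\psi_r$ is bounded, and Sacksteder's theorem shows that $M$ is compact.

Minimality now gives $\int_Mx=0$. By (12), $\int_MX$ is a positive multiple of $\int_MY$. By (13), the scalar product of these two vectors is nonpositive. So $\int_MX=0$, contradicting $\langle X,a_\theta\rangle>0$. This completes the proof of the lemma.

## 6. Rigidity theorem

We keep the assumptions of the previous section. If $q=1$, the last lemma gives $S\equiv n$.

If $q\ge2$, then $n\ge5$ and $M$ is compact. Condition (6) follows from (10), because
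$$\frac{n-1}{n+1}>\frac{1+\sqrt{n+2}}{3+\sqrt{n+2}}\quad\Longleftrightarrow\quad(n-2)^2>n+2,$$
and this holds for all $n\ge5$. So the corollary of Section 4 applies. By (11), the function $S-n$ is nowhere negative, and again $S\equiv n$.

In both cases, $x$ covers a Clifford hypersurface $C_{p,q}$. Its smallest squared principal curvature is $q/p$, so (10) forces $p=q+1$. For this hypersurface,
$$\max\mathrm{Ric}=n-1-\frac qp=\frac{n(n-1)}{n+1}.$$
Thus we have proved the following

**Theorem.** *Let $x:M^n\to S^{n+1}$ be a minimal isometric immersion of a complete connected Riemannian manifold of odd dimension $n\ge3$. Then, with the supremum taken over all unit tangent vectors,*
$$\sup\mathrm{Ric}\ \ge\ \frac{n(n-1)}{n+1}.$$
*Equality holds if and only if, up to congruence, $x$ is a covering of the Clifford hypersurface*
$$S^{\frac{n+1}2}\Big(\sqrt{\tfrac{n+1}{2n}}\Big)\times S^{\frac{n-1}2}\Big(\sqrt{\tfrac{n-1}{2n}}\Big).$$

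For closed hypersurfaces, the same argument also characterizes less balanced products, in either parity. Suppose the signature is $(p,q)$ and $\lambda^2\ge q/p$ everywhere. The estimate in (11) again gives $S\ge n$. Condition (6) holds as soon as $(p-q)/n<1/(2+\sqrt{n+2})$. Therefore,

**Corollary.** *A closed connected minimal hypersurface of $S^{n+1}$ with signature $(p,q)$, where $q\ge2$ and*
$$0\le p-q<\frac n{2+\sqrt{n+2}},$$
*satisfies $\max\mathrm{Ric}\ge n-1-q/p$. Equality holds only for $C_{p,q}$.*
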